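\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\vskip 1em\begin{center}{\bf #1}\end{center}}
\newcommand{\sub}[1]{\vskip .8em\noindent{\bf #1}\vskip .3em}
\newcommand{\st}[1]{\vskip .6em\noindent #1.\ }
\newcommand{\pf}{\vskip .4em\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\vskip .5em}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\n}{{\bf n}}
\newcommand{\E}{{\cal E}}

\begin{document}

\title{Ordering of Levels in the Periodic $SU(N)$ Perk-Schultz Model
and the Exact $SU(3)$ Ground State Energy at $q=\exp(\frac{2i\pi}{3})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alcaraz and Stroganov conjectured that the periodic $SU(3)$ Perk-Schultz chain
at $q=\exp(2i\pi/3)$ has a free-fermion ground-state energy whenever its length
is not a multiple of three. We prove this conjecture, and obtain the lowest
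energy in every sector that carries their free-fermion levels. The proof rests
on a theorem valid for every $N$, every length and every $q\ne1$ on the unit
circle, where the Hamiltonian is in general not Hermitian. In each sector the
eigenvalue of least real part is real and simple, and it decreases strictly when
two occupation numbers are brought closer together. We also find that one species
is distributed exactly as free fermions in the $SU(3)$ ground state, and that
for $L=4n+2$ sites the $SU(4)$ ground-state energy at $q=\exp(2i\pi/3)$ is, up
to a shift, that of the XXZ chain with the opposite anisotropy.
\end{abstract}

\head{1. Introduction}

The Bethe ansatz produces eigenvalues of an integrable quantum chain, but it
does not say which of them is the lowest. For the XXZ chain this is decided by
the Perron-Frobenius theorem \cite{YY}. The same theorem orders the levels of
Hermitian antiferromagnets by their spin \cite{LM}, and those of open $SU(N)$
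chains by their Young diagrams \cite{Hak}. It does not apply directly to the
periodic Perk-Schultz chain \cite{PS} with $N\ge3$ species and a deformation
parameter $q$ on the unit circle, because the diagonal entries of that
Hamiltonian are complex.

For $N=3$ and $q=\exp(2i\pi/3)$, Alcaraz and Stroganov \cite{AS1} observed
numerically that part of the spectrum is of free-fermion type. Their
Conjecture~1 lists these levels for the periodic chain. Their Conjecture~2 says
that one of them is the ground state when the length is not divisible by three.
They gave matching solutions of the Bethe equations in \cite{AS1,AS2}. In
\cite{AS3} they derived the levels from a special eigenvalue of the auxiliary
six-vertex transfer matrix and gave recursions for the wave functions. This
accounts for Conjecture~1 within the Bethe ansatz, but it gives no control of
the remaining eigenvalues. We know of no earlier proof of Conjecture~2.

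Here we prove Conjecture~2 by way of an ordering theorem for all $N$ and all
$q$ with $q+q^{-1}$ real. We find a basis in which the off-diagonal entries of
$-H$ are non-negative integers, and we compare sectors by an explicit map
between them. For $N\le4$, and so for the conjecture itself, the argument is
elementary. For $N\ge5$ it uses canonical bases of quantum affine algebras.

Several of our tools are known. The description of the $N=3$ model by loops and
vacancies goes back to \cite{Res,WN} (see also \cite{MPR}). The map from
periodic link patterns to spins is studied in \cite{MS}, and the stochastic
property of loops of weight one is familiar from \cite{BGN}. The
Perron-Frobenius theorem in a link basis was used to order the levels of open
ferromagnets in \cite{NSS}. The form (\ref{pos}) below is that of the
$W$-graphs of \cite{KL}, and maps that join defects occur as homomorphisms of
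link modules in \cite{GL}.

Section 2 defines the model and section 3 states the results. In section 4 we
construct the non-negative form of the Hamiltonian, and in section 5 we prove
the theorems. Section 6 summarizes the results and what remains open.

\head{2. The $SU(N)$ Perk-Schultz model}

Each site of a ring of $L\ge3$ sites carries one of the species $0,1,\dots,N-1$.
The Hamiltonian is $H=\sum_{j=1}^LH_{j,j+1}$, with $L+1\equiv1$ and
\begin{equation}\label{H}
H_{i,j}=-\sum_{a<b}\left(E_i^{ab}E_j^{ba}+E_i^{ba}E_j^{ab}
-qE_i^{aa}E_j^{bb}-q^{-1}E_i^{bb}E_j^{aa}\right),
\end{equation}
where the $E^{ab}$ are matrix units. We put
\[
v=-q,\qquad \delta=v+v^{-1},\qquad e_j=-H_{j,j+1},\qquad A=-H=\sum_je_j .
\]
On its two sites, and for $a<b$, the operator $e_j$ acts by
\begin{equation}\label{e}
e\ket{aa}=0,\qquad e\ket{ab}=v\ket{ab}+\ket{ba},\qquad
e\ket{ba}=v^{-1}\ket{ba}+\ket{ab}.
\end{equation}
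The value $q=\exp(2i\pi/3)$ gives $\delta=1$.

The sector $V(\n)$, $\n=(n_0,\dots,n_{N-1})$, is spanned by the words with $n_a$
letters $a$. It is invariant under $H$ and under the translation
$T\ket{\sigma_1\dots\sigma_L}=\ket{\sigma_L\sigma_1\dots\sigma_{L-1}}$, which
commutes with $H$. A state has momentum $P$ if $T\psi=e^{-iP}\psi$. Since $H$
need not be Hermitian, ``lowest'' will always mean ``of least real part''.

We shall use two facts repeatedly. The first is the Perron-Frobenius theorem.
An irreducible real matrix with non-negative off-diagonal entries has a real,
algebraically simple eigenvalue $\rho$ that exceeds the real part of all the
others. Its left and right eigenvectors are strictly positive, and no other
eigenvalue has a positive left or right eigenvector.

The second concerns changes of basis, which we make over the field
$\mathbb Q(v)$. They may be singular at the value of $v$ that interests us.
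However, if the new matrices $\hat A,\hat T$ have entries in
$\mathbb Z[v,v^{-1}]$, then
\begin{equation}\label{det}
\det(t-A-sT)=\det(t-\hat A-s\hat T)
\end{equation}
is an identity of polynomials. The commuting pairs $(A,T)$ and $(\hat A,\hat T)$
therefore have the same joint eigenvalues, with multiplicities, for {\it every}
complex $v\ne0$.

\head{3. Statement of the results}

\sub{3a - Arbitrary $N$ and $q$.}

\st{THEOREM 1} {\it Let $N\ge2$ and let $q+q^{-1}$ be real.

{\rm(a)} In each sector $H$ has a real, algebraically simple eigenvalue $\E(\n)$
of zero momentum, and all its other eigenvalues in that sector have larger real
part. The function $\E$ is symmetric in $n_0,\dots,n_{N-1}$.

{\rm(b)} Let $n_a+2\le n_b$, and let $\n'$ be obtained from $\n$ by replacing
$(n_a,n_b)$ with $(n_a+1,n_b-1)$. Then $\E(\n')-\E(\n)$ has the sign of
$q+q^{-1}-2$.

{\rm(c)} Let $q+q^{-1}<2$, which includes every $q\ne1$ with $|q|=1$. Then $\E$
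is strictly increasing for the dominance order on partitions. The ground states
lie in the sectors whose occupation numbers differ by at most one. Their number
is $\binom Nr$, where $r$ is the remainder of $L$ modulo $N$.}
\vskip .5em

For $N=2$ the chain is the Hermitian XXZ chain and part (a) is classical. Our
interest is in $N\ge3$.

\sub{3b - The point $q=\exp(2i\pi/3)$.}

As in \cite{AS1}, let $S_k=(k,k+1,L-2k-1)$ for $1\le2k+1\le L$. Define
\begin{equation}\label{F}
F(p)=-p-2\,\frac{\sin(\pi p/L)}{\sin(\pi/L)} .
\end{equation}

\st{THEOREM 2} {\it Let $N=3$ and $q=\exp(2i\pi/3)$.

{\rm(a)} For every $I\subset\{1,\dots,L\}$ with $2k+1$ elements, the sector
$S_k$ contains a non-zero eigenvector with energy and momentum
\[
E_I=-\sum_{j\in I}\Big(1+2\cos\frac{2\pi j}L\Big),\qquad
P_I=\frac{2\pi}L\sum_{j\in I}j .
\]

{\rm(b)} For every $k$ we have $\E(S_k)=F(2k+1)$. In contrast,
$\E(k,k,L-2k)<F(2k)$ for $2\le2k\le L$.

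{\rm(c)} If $L=3n+1$ or $L=3n+2$, the ground-state energy is $F(2n+1)$, and it
is exactly threefold degenerate.

{\rm(d)} If $L=3n$, the ground state is unique and lies in the sector $(n,n,n)$.
The lowest energy outside this sector is $F(2n+1)=-2n-\sqrt3\cot(\pi/L)$, and
the ground state lies more than $\sqrt3\tan(\pi/2L)$ below it.}
\vskip .5em

Part (a) is Conjecture~1 of \cite{AS1}, which we obtain without the Bethe
ansatz. Parts (b) and (c) contain Conjecture~2, which concerns a single sector
$S_k$ for each $L$. Part (d) shows that its exclusion of $L=3n$ is necessary.

The expectation value of an operator $O$ in a simple eigenstate is
$\langle O\rangle={\rm tr}(\Pi O)$, where $\Pi$ is the spectral projector built
from the left and right eigenvectors.

\st{THEOREM 3} {\it Let $q=\exp(2i\pi/3)$.

{\rm(a)} Let $N=3$ and $\chi_x=E_x^{00}+E_x^{11}=1-E_x^{22}$. In the lowest
state of $S_k$, for distinct sites $x_1,\dots,x_r$,
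\[
\langle\chi_{x_1}\cdots\chi_{x_r}\rangle=\det\big[C(x_i-x_j)\big]_{i,j=1}^r,
\qquad C(x)=\frac1L\sum_{l=-k}^ke^{2\pi ilx/L}.
\]

{\rm(b)} Let $N=4$ and $L=2k+2l+2$. Then
\[
\E(k,k+1,l,l+1)=-L+\E_{\rm XXZ}(2k+1,2l+1),
\]
where $\E_{\rm XXZ}$ refers to the chain {\rm(\ref{H})} with $N=2$ and
$q=\exp(i\pi/3)$. For $L=4n+2$ the ground-state energies of the two chains
differ by exactly $L$.}
\vskip .5em

Relations between ground-state energies of different ranks were conjectured for
open chains in \cite{AS4}. Part (b) is a relation of this kind on the ring.

\head{4. A non-negative form of the Hamiltonian}

We need auxiliary rings of any length $m$. If $\nu$ is a list of occupation
numbers with sum $m$, the space $V(\nu)$ carries a translation, which we call
$\tau$, and for $m\ge2$ the operators $e_1,\dots,e_m$. Here $e_m$ acts on the
ordered pair of sites $(m,1)$.

We call a basis of $V(\nu)$ over $\mathbb Q(v)$ {\it positive} if in this basis
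$\tau$ is a permutation matrix and
\begin{equation}\label{pos}
e_i=\delta D_i+M_i ,
\end{equation}
where $D_i$ is diagonal with entries $0$ and $1$, the entries of $M_i$ are
non-negative integers, and $\sum_iM_i$ is irreducible. If at most one species is
present, then $V(\nu)$ is one-dimensional, $e_i=0$, and we regard its basis as
positive.

\sub{4a. Separation of two species.}

Write $\n=(n_0,n_1,\nu)$, $p=n_0+n_1$ and $m=L-p$. A configuration is a triple
$(X,x,y)$. The set $X$ consists of the $p$ sites that carry species $0$ or $1$.
The words $x$ and $y$ are read on $X$ and on its complement, from site $1$ to
site $L$. Thus
\begin{equation}\label{split}
V(\n)={\cal F}_p\otimes V(n_0,n_1)\otimes V(\nu),
\end{equation}
where ${\cal F}_p$ has the sets $X$ as a basis.

Let $w(X)$ be the number of $j$ with $j\in X$ and $j+1\notin X$. Each such bond
contributes $v$ to the diagonal of $A$. On a ring there are equally many bonds
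with $j\notin X$ and $j+1\in X$, and each contributes $v^{-1}$. Their total is
$\delta w(X)$. Hence
\begin{equation}\label{A}
A=\delta w+\sum_{j=1}^Lh_j+\sum_{j,j+1\in X}e'_{r(j)}
+\sum_{j,j+1\notin X}e''_{j-r(j)},
\end{equation}
where $r(j)=|X\cap\{1,\dots,j\}|$, and $e'$, $e''$ act on the second and third
factors of (\ref{split}).

The hopping term $h_j$ exchanges sites $j$ and $j+1$ if exactly one of them is
in $X$, and gives zero otherwise. For $j<L$ it leaves $x$ and $y$ unchanged. For
$j=L$ it applies $\tau$ to the word whose letter passes from site $L$ to site
$1$, and $\tau^{-1}$ to the other word. Similarly, $T$ shifts $X$ and applies
$\tau$ to the word that contains site $L$.

\st{LEMMA 1} {\it Let $\hat A,\hat T$ be the matrices of $A,T$ in positive bases
of $V(n_0,n_1)$ and $V(\nu)$. Then $\hat T$ is a permutation matrix. For real
$\delta$, the matrix $\hat A$ is real and irreducible, and its off-diagonal
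entries are non-negative.}

\pf Only irreducibility is not immediate from (\ref{pos}) and (\ref{A}). The
hops with $j<L$ are reversible and connect all the sets $X$, without acting on
the other two factors. For $p\ge2$ and each $i=1,\dots,p$ there is an $X$ for
which $e'_i$ occurs in (\ref{A}); for $i=p$ take $X\ni1,L$. So every transition
of $\sum_iM'_i$ can be carried out. The same holds for $\sum_iM''_i$, and both
of these matrices are irreducible. \qed

\sub{4b. Two species: link patterns.}

Place $p$ sites on the outer boundary of an annulus. A link pattern consists of
$k$ non-crossing arcs and $p-2k$ defects, which are lines running to the inner
boundary. We write $(i,j)$ for the arc that starts at $i$, passes over
$i+1,i+2,\dots$ and ends at $j$. No arc passes over a defect, and the winding of
the defects is not recorded.

The {\it word} of a pattern has $0$ at the starting points of the arcs and $1$
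elsewhere. Cyclic matching of brackets shows that this is a bijection onto the
words with $k$ zeros.

The operator $\tau$ rotates patterns. The operator $e_i$ acts by the usual rules:
\begin{itemize}
\item if the arc $(i,i+1)$ is present, it multiplies the pattern by $\delta$;
\item if the arc $(i+1,i)$ is present, it replaces it by $(i,i+1)$ and multiplies
by $2$; this closes a loop around the annulus and requires $p=2k$;
\item if $i$ and $i+1$ are both defects, it gives $0$;
\item otherwise it joins the two lines that ended at $i$ and $i+1$, and creates
the arc $(i,i+1)$, with coefficient $1$.
\end{itemize}

\st{LEMMA 2} {\it For $2k\le p$, both $V(k,p-k)$ and $V(p-k,k)$ are isomorphic
over $\mathbb Q(v)$ to this representation of $e_i$ and $\tau$. The link
patterns form a positive basis.}

\pf Introduce the matrices
\[
S=\begin{pmatrix}0&1\\v^{-1}&0\end{pmatrix},\qquad
S'=\begin{pmatrix}0&v\\1&0\end{pmatrix}.
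\]
By (\ref{e}), $e\ket{cd}=S'_{cd}\sum_{a,b}S_{ab}\ket{ab}$. Following \cite{MS},
send a pattern to the tensor product of a vector $\sum S_{ab}\ket a_i\ket b_j$
for each arc $(i,j)$ and a vector $\ket1$ for each defect. This map commutes
with $\tau$. The four rules follow, in order, from
\[
\sum_{a,b}S_{ab}S'_{ab}=\delta,\qquad{\rm tr}\,SS'=2,\qquad S'_{11}=0,\qquad
SS'=S'S=1 .
\]
The image of a pattern is its word plus $O(v^{-1})$. So the map is invertible
over $\mathbb Q(v)$.

For $V(p-k,k)$, put $\ket0$ on the defects and use $S'_{00}=0$. The leading word
now has $1$ at the end points of the arcs and $0$ elsewhere, and this is again a
bijection.

The rules have the form (\ref{pos}). If the word of a pattern has the letters
$1,0$ at $i,i+1$, then $M_i$ leads to the pattern whose word has these two
letters exchanged. Consider the directed graph of these exchanges. It is
connected when directions are ignored. Every cyclic word contains $10$ as often
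as $01$, so at each vertex the in-degree equals the out-degree. The graph is
therefore strongly connected. \qed

\st{LEMMA 3} {\it The joint spectrum of $(A,T)$ in $V(\n)$ does not change when
$n_0,\dots,n_{N-1}$ are permuted.}

\pf For the exchange of $n_0$ and $n_1$, use Lemma~2 in (\ref{A}), together with
(\ref{det}).

Now move species $0$ from the bottom to the top of the order. The diagonal entry
of $e$ on $\ket{ab}$, $a\ne b$, is
$\frac12\delta+\frac12(v-v^{-1})\,{\rm sgn}(b-a)$. The new order changes it by
$(v-v^{-1})({\bf1}_{b=0}-{\bf1}_{a=0})$, and these changes cancel around the
ring. So $A$ is invariant under the cyclic relabelling of the species. The two
operations generate all permutations. \qed

\sub{4c. Three or more species.}

This subsection is needed only for $N\ge5$.

\st{LEMMA 4} {\it If $1\le\nu_1\le\dots\le\nu_K$ and $K\ge3$, then $V(\nu)$ has
a positive basis.}

\pf {\it Step 1: the quantum affine algebra.} Let $m=\sum\nu_a\ge3$. Consider
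$U'_v(\widehat{sl}_m)$ with generators $E_i,F_i,t_i$ ($i$ modulo $m$) and
coproduct
\[
E_i\mapsto E_i\otimes t_i^{-1}+1\otimes E_i,\qquad
F_i\mapsto F_i\otimes1+t_i\otimes F_i,\qquad t_i\mapsto t_i\otimes t_i .
\]
Its fundamental module $\Lambda^k$ has as a basis the placements of $k$
particles on distinct sites of the ring. The generator $F_i$ moves a particle
from $i$ to $i+1$ and $E_i$ moves it back, both with coefficient $1$. The
generator $t_i$ acts as $v$ raised to the occupation of $i$ minus that of $i+1$.

Let $W=\Lambda^{\nu_1}\otimes\dots\otimes\Lambda^{\nu_K}$. Denote its standard
basis vectors by $\sigma$, and let $u$ be the one in which the $a$-th factor
occupies the sites $1,\dots,\nu_a$. In the weight zero subspace each site is
occupied exactly once, so this subspace is $V(\nu)$.

On $V(\nu)$ we have $E_iF_i=e_i$. Indeed, suppose that the sites $i,i+1$ carry
the species $a,b$. If $a=b$, then $F_i$ gives zero. Otherwise it puts both
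particles on $i+1$, with coefficient $1$ if $a<b$ and $v^{-1}$ if $a>b$. Then
$E_i$ brings back the smaller species with coefficient $v$, or the larger with
coefficient $1$. This is (\ref{e}).

The translation $\tau$ acts on all of $W$ and conjugates $E_i,F_i$ into
$E_{i+1},F_{i+1}$. In terms of divided powers,
\begin{equation}\label{tau}
\tau u=F_1^{(c_1)}F_2^{(c_2)}\cdots F_{m-1}^{(c_{m-1})}u,\qquad
c_i=\#\{a:\nu_a\ge i\}.
\end{equation}

{\it Step 2: results quoted.} Let ${\cal P}$ be the set of Laurent polynomials
that have non-negative integer coefficients and are invariant under
$v\to v^{-1}$. Congruence modulo $v$ will refer to the span of the standard
basis over the rational functions regular at $v=0$.

(i) The modified form of $U'_v(\widehat{sl}_m)$ has a canonical basis ${\bf B}$
\cite{Lus,K94}. It is stable under rotation of the Dynkin diagram and contains
the divided powers of $E_i$ and $F_i$ at each weight. At level zero its
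structure constants lie in ${\cal P}$ \cite{FS}.

(ii) Let $\lambda$ be the weight of $u$, and let $u_\lambda$ generate the
extremal weight module of weight $\lambda$. The non-zero vectors
$\beta u_\lambda$, $\beta\in{\bf B}$, form the global basis of that module
\cite{K94}.

(iii) Let $W[z_1^{\pm1},\dots,z_K^{\pm1}]$ be the tensor product of the
affinizations of the factors of $W$. It contains global basis vectors $G(b)$,
indexed by the monomial multiples $b=z^c\sigma$, such that $G(b)\equiv b$ modulo
$v$ and $G(z^cb)=z^cG(b)$ \cite[\S8]{K02}.

(iv) The homomorphism $u_\lambda\mapsto u$ maps the global basis in (ii) onto
the set of vectors $s(z)G(b)$. Here $s$ runs over the products of Schur
polynomials, one in each group of variables $z_a$ with equal $\nu_a$, and $b$
runs over the connected component of $u$ in the crystal
\cite[Theorem 1]{Nak} (see also \cite{BN}). The crystal of $W$ is connected
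\cite{AK}, so this component contains a monomial multiple of every $\sigma$.

{\it Step 3: the basis.} Put all $z_a=1$, and let $g_\sigma\in W$ be the image
of $G(\sigma)$. Since $g_\sigma\equiv\sigma$ modulo $v$, these vectors form a
basis of $W$. Those of weight zero form a basis of $V(\nu)$.

By (ii)--(iv), each $g_\sigma$ equals $\beta u$ for some $\beta\in{\bf B}$.
Moreover every vector $\beta u$ is zero or a positive integer multiple of some
$g_\sigma$, because $s(1,\dots,1)$ is a positive integer. By (i), any product of
elements of ${\bf B}$ applied to $u$ then has coordinates in ${\cal P}$. This
applies to $e_ig_\sigma=E_iF_i\beta u$. By (\ref{tau}) it also applies to
$\tau g_\sigma=\beta'\tau u$, where $\beta'$ is the rotation of $\beta$. So the
matrices of $e_i$ and $\tau$ in the new basis have entries in ${\cal P}$.

The change of basis is the identity at $v=0$. Hence the new matrix of $\tau$ is
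regular at $v=0$ and equals a permutation matrix there. By the symmetry
$v\to v^{-1}$ it is constant. Likewise the new matrix of $ve_i$ is regular at
$v=0$, where it equals the diagonal projector $D_i$ on the words with
$\sigma_i>\sigma_{i+1}$. The same symmetry gives (\ref{pos}) with $M_i\ge0$.

{\it Step 4: $V(\nu)$ is irreducible under the $e_i$ and $\tau$.} The operators
$R_i=e_i-v$ and $\tau$ define the standard action of the affine Hecke algebra of
$GL_m$, with commuting Bernstein generators
\[
Y_j=R_{j-1}^{-1}\cdots R_1^{-1}\,\tau\,R_{m-1}\cdots R_j .
\]
We have $R\ket{aa}=-v\ket{aa}$ and $R\ket{ab}=\ket{ba}$ for $a<b$. So the
non-decreasing word $\sigma_0$ generates $V(\nu)$.

Suppose that the $j$-th letter of $\sigma_0$ is its $r$-th letter $a$. Then
$Y_j$ carries this letter once around the ring. It passes $\nu_a-r$ equal
letters with a factor $-v$ each, and $r-1$ equal letters with a factor $-v^{-1}$
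each. All other letters are passed with a factor $1$. Thus
$Y_j\sigma_0=(-v)^{\nu_a+1-2r}\sigma_0$. By Frobenius reciprocity and a
comparison of dimensions, $V(\nu)$ is induced from the one-dimensional modules
of the segments
\[
\{(-v)^{\nu_a-1},(-v)^{\nu_a-3},\dots,(-v)^{1-\nu_a}\},\qquad a=1,\dots,K.
\]

Take $v>1$ with $v^2$ a prime. By Zelevinsky's criterion
\cite[Theorem 4.2]{Zel} (see \cite{Rog} for Hecke algebras), such a module is
irreducible unless two segments are linked. Linked means that neither contains
the other and that their union is a progression of ratio $v^2$. Two of our
segments are nested if their lengths have the same parity, and have opposite
signs otherwise. So the module is irreducible at this $v$. By Burnside's theorem
the words in the generators span all matrices at this $v$, and hence also over
$\mathbb Q(v)$.

{\it Step 5: $\sum M_i$ is irreducible.} In the directed graph of $\sum M_i$,
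choose a strongly connected component that no edge leaves. Since $\tau$ permutes
the $M_i$, its translates are components of the same kind. Their union spans an
invariant subspace, so by Step~4 it is the whole graph. If there are $c$
distinct translates, the characteristic polynomial of $\sum e_i$ is therefore a
$c$-th power. At $v=1$, however, $\sum e_i$ is non-negative and irreducible in
the basis of words, so it has a simple eigenvalue. Thus $c=1$. \qed

\head{5. Proofs of the theorems}

\sub{5a. Ordering of the levels.}

By Lemma~3 we may assume that $n_0\le n_1$ and that $\nu$ is non-decreasing.
Absent species can be dropped from $\nu$. Lemmas 2 and 4 then give positive
bases, and Lemma~1 applies.

Let $\rho$ be the Perron-Frobenius eigenvalue of $\hat A$. The permutation
matrix $\hat T$ commutes with $\hat A$, so it fixes the positive eigenvector. By
(\ref{det}), this proves Theorem 1(a) with $\E(\n)=-\rho$.

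To compare sectors, let $\alpha$ be a link pattern with $d\ge2$ defects, at the
sites $j_1,\dots,j_d$ in cyclic order. Let $J_r\alpha$ be the pattern in which
the defects $j_r$ and $j_{r+1}$ are replaced by the arc $(j_r,j_{r+1})$, where
$j_{d+1}=j_1$. Put
\[
J=J_1+\dots+J_d .
\]
This map commutes with $\tau$. If $i$ and $i+1$ are both defects of $\alpha$,
let $\kappa_i\alpha$ be the pattern in which they are replaced by the arc
$(i,i+1)$. Otherwise let $\kappa_i\alpha=0$.

\st{LEMMA 5} $e_iJ-Je_i=(\delta+2)\,\kappa_i$.

\pf Suppose that $i$ and $i+1$ are not both defects. Then $e_i$ keeps all $d$
defects and their cyclic order. It acts at the outer boundary of the annulus,
whereas $J$ joins two neighbouring defects at the inner boundary. The two
operations commute, and both sides vanish on $\alpha$.

Now let $j_r=i$ and $j_{r+1}=i+1$. Then $e_i\alpha=0$ and
$e_iJ_r\alpha=\delta\kappa_i\alpha$.

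If $d\ge3$, the pattern $J_{r-1}\alpha$ has the arc $(j_{r-1},i)$ and a defect
at $i+1$. The operator $e_i$ creates the arc $(i,i+1)$ and moves this defect to
$j_{r-1}$, so $e_iJ_{r-1}\alpha=\kappa_i\alpha$. In the same way
$e_iJ_{r+1}\alpha=\kappa_i\alpha$. In all other terms $i$ and $i+1$ are still
defects, and $e_i$ gives zero.

If $d=2$, the only other term contains the arc $(i+1,i)$, and it gives
$2\kappa_i\alpha$. In both cases the total is $(\delta+2)\kappa_i\alpha$. \qed

For Theorem 1(b) we may take $a=0$ and $b=1$, by Lemma~3. Let $\hat A$ and
$\hat A'$ be the matrices in the sectors $\n$ and $\n'$, with the same basis of
$V(\nu)$. Let $J$ act on the middle factor of (\ref{split}). It commutes with
all terms of (\ref{A}) except the $e'_i$. Hence
\begin{equation}\label{key}
\hat A'J-J\hat A=(\delta+2)\,Z,\qquad Z=\sum_{j,j+1\in X}\kappa_{r(j)} .
\end{equation}
Both $J$ and $Z$ have non-negative entries. Neither is zero, since the pattern
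with word $0^{n_0}1^{n_1}$ has two adjacent defects.

Multiply (\ref{key}) on the left by the positive left eigenvector $\ell'$ of
$\hat A'$, and on the right by the positive right eigenvector $\psi$ of
$\hat A$. We obtain
\[
\E(\n)-\E(\n')=(2-q-q^{-1})\,\frac{\ell'Z\psi}{\ell'J\psi},
\]
and the fraction is strictly positive. This proves (b).

Any partition below a given one in the dominance order is reached from it by
transfers of the type (b). The least partition of $L$ into at most $N$ parts is
the one whose $N$ entries differ by at most one. It has $\binom Nr$
rearrangements, and each contributes one state by (a). This proves (c).

\sub{5b. The free-fermion point.}

Let $N=3$ and $\delta=1$, and consider a sector $(n_0,n_1,L-p)$ with $n_1-n_0$
equal to $0$ or $1$. The last factor of (\ref{split}) is one-dimensional and
$e''=0$. Let $\Gamma$ be the map onto ${\cal F}_p$ that forgets the link
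pattern, $\Gamma(X\otimes\alpha)=X$.

If $p$ is odd, there is exactly one defect. Each $e'_i$ then sends every pattern
to a single pattern with coefficient $1$. Under $\Gamma$, the terms $e'$ in
(\ref{A}) count the bonds inside $X$. Together with $w(X)$ they count each site
of $X$ once. Therefore
\begin{equation}\label{lump}
\Gamma\hat A=B\Gamma,\qquad B=p+\sum_jh_j\qquad(p\ {\rm odd}),
\end{equation}
where $h_j$ now acts on $X$ alone. The map $\Gamma$ also intertwines the
translations.

If $p\ge2$ is even, there is no defect. The only change is that a loop around
the annulus has weight $2$ instead of $1$. Hence
\begin{equation}\label{lump2}
\Gamma\hat A=B\Gamma+Q,\qquad Q\ge0,\quad Q\ne0\qquad(p\ {\rm even}).
\end{equation}

The symmetric matrix $B$ describes $p$ hard-core particles hopping on the ring.
For $X=\{x_1<\dots<x_p\}$ consider
\[
\varphi_I(X)=\det\big[e^{2\pi ijx_r/L}\big]_{j\in I,\ 1\le r\le p},
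\]
where $I$ consists of $p$ numbers distinct modulo $L$. They are integers for odd
$p$ and half-integers for even $p$. With this choice the sign of the cyclic
permutation of the columns is compensated when a particle crosses the bond
$(L,1)$. So $\varphi_I$ is a non-zero eigenvector of $B$, with eigenvalue
$\sum_{j\in I}(1+2\cos(2\pi j/L))$ and momentum $\frac{2\pi}L\sum_{j\in I}j$.

For $I=\{-\frac{p-1}2,\dots,\frac{p-1}2\}$ the eigenvalue is $-F(p)$. By
Vandermonde's formula the eigenvector is then proportional to
\[
\varphi(X)=\prod_{r<s}\sin\frac{\pi(x_s-x_r)}L>0 .
\]
It is therefore the Perron-Frobenius vector of $B$.

\vskip .5em\noindent{\it Proof of Theorem 2.} Let $p=2k+1$. Since $\Gamma$ is
onto, (\ref{lump}) shows that $(-E_I,e^{-iP_I})$ is a joint eigenvalue of
$(\hat A,\hat T)$. By (\ref{det}) it is a joint eigenvalue of $(A,T)$. Commuting
matrices have a common eigenvector for each joint eigenvalue, which gives (a).

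The row vector $\varphi\Gamma$ is strictly positive. For odd $p$ it is a left
eigenvector of $\hat A$ by (\ref{lump}), so $\rho=-F(p)$. For even $p$, multiply
(\ref{lump2}) by $\varphi$ and by the positive right eigenvector $\psi$. This
gives $(\rho+F(p))\,\varphi\Gamma\psi=\varphi Q\psi>0$, and (b) follows.

For $L=3n+1$ the sector $S_n$ is $(n,n+1,n)$, and for $L=3n+2$ it is
$(n,n+1,n+1)$. By Theorem 1(c), the ground states lie in its three
rearrangements. Together with (b) this proves (c).

For $L=3n$, Theorem 1(c) places the unique ground state in $(n,n,n)$. Every
other partition into at most three parts dominates $(n+1,n,n-1)$, which is a
rearrangement of $S_n$. Finally, (\ref{F}) gives
\[
F(2n+1)=-2n-\sqrt3\cot\frac\pi L,\qquad
F(2n)=-2n-\frac{\sqrt3}{\sin(\pi/L)} .
\]
Their difference is $\sqrt3\tan(\pi/2L)$, and $\E(n,n,n)<F(2n)$ by (b). This
proves (d). \qed

\noindent{\it Proof of Theorem 3.} Let $O$ be a function of $X$. Our change of
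basis does not act on ${\cal F}_p$, so
${\rm tr}(OA^j)={\rm tr}(O\hat A^j)$ for all $j$, as Laurent polynomials in $v$.
Hence
\[
\langle O\rangle=\lim_{t\to\infty}e^{-t\rho}\,{\rm tr}(Oe^{tA})
\]
may be computed with $\hat A$.

The left eigenvector of $\hat A$ is $\varphi\Gamma$. If $\psi$ is the right one,
then $\Gamma\psi$ is a positive eigenvector of $B$ by (\ref{lump}), and so it is
proportional to $\varphi$. Since $\Gamma O=O\Gamma$,
\[
\langle O\rangle=\frac{\sum_XO(X)\varphi(X)^2}{\sum_X\varphi(X)^2}.
\]
This is the expectation value in the Slater determinant with momenta
$2\pi l/L$, $|l|\le k$. Wick's theorem gives (a).

In case (b), both word spaces in (\ref{split}) have bases of link patterns with
one defect. Let $\Gamma$ forget both patterns. Each of the $L-2w$ bonds inside
$X$ or inside its complement now contributes $1$, so
\[
\Gamma\hat A=\Big(L-w+\sum_jh_j\Big)\Gamma .
\]
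The matrix $-w+\sum_jh_j$ is $A$ for $N=2$ and $\delta=-1$, that is, for
$q=\exp(i\pi/3)$. Its positive left eigenvector, composed with $\Gamma$, is a
positive left eigenvector of $\hat A$. This gives the stated identity. For
$L=4n+2$ and $k=l=n$, both sectors are ground-state sectors by Theorem 1(c).
\qed

\head{6. Summary and Conclusions}

For every number of species and every $q$ on the unit circle, the periodic
Perk-Schultz Hamiltonian has a real and simple lowest level in each sector. For
$q\ne1$ these levels are strictly ordered by dominance. The main steps are the
cancellation of the phases between two groups of species in (\ref{A}), and the
identity (\ref{key}), whose factor $\delta+2$ vanishes only at the ferromagnetic
point $q=1$.

For $N=3$ and $q=\exp(2i\pi/3)$ this proves the conjectures of \cite{AS1} on the
periodic chain. It also explains the role of odd fermion numbers. A single
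defect prevents loops from winding around the ring, and winding loops are the
only obstruction to (\ref{lump}). Expanding (\ref{F}), we find for $L$ not
divisible by three the ground-state energy
\[
E_0=-\Big(\frac23+\frac{\sqrt3}\pi\Big)L-\frac{\pi\sqrt3}{6L}\cdot\frac23
+O(L^{-2}).
\]
The effective central charge $2/3$, obtained in \cite{AS1} from the conjecture
with the sound velocity $\sqrt3$, thus no longer depends on it.

For $L=3n$ we have located the ground state and bounded its energy, but we have
no closed formula for that energy. Chains with free boundaries are outside the
scope of this paper.

\end{document}
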